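# Peer Effects in Persistent Consideration Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrete choice in a network of people who remember what they have considered. Consideration sets are hidden states that respond to the choices of friends and to their hidden consideration sets. Kashaev, Lazzati, and Xiao (2026) leave identification with such memory as an open problem. We show that memory itself identifies the model. Suppose the current option is always considered, every considered option can be selected, and memory is nonsingular. Then a sequence of choices reveals the law of motion of consideration, the choice rule on every consideration set, and three networks: influence on preferences, influence on consideration, and unobserved word of mouth. We need no covariates, menu variation, independence across options, or peers excluded from either channel. With three or more alternatives, snapshots at any fixed interval identify almost every model. Extensions cover people who may overlook their current option, persistent tastes, and arbitrary exogenous correlated shocks.

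## 1. Introduction

A person who never selects an option may dislike it or may not be thinking about it. Her friends can change either circumstance, and the distinction determines whether a policy should inform or persuade. Kashaev and Lazzati (2021) showed that the choices of friends can separate consideration from preferences. Kashaev, Lazzati, and Xiao (2026), henceforth KLX, let peers affect both. In these papers, an option that was considered but not picked leaves no trace. Yet people who have learned about a product tend to remember it. KLX point out in their Remark 3 that such memory creates a hidden Markov state and invalidates their exclusion restrictions. They leave it as an "important and hard problem." This paper solves the problem for choice rules with full support.

In our model, people revise their choices at random times. At a revision, a person first updates her consideration set. The new set may depend in any way on her old set, on everyone's choices, and on everyone else's consideration sets. The last channel is word of mouth: a friend can pass on an option that she has never adopted. The person then draws a choice from the new set, using a rule that may depend on her current choice and on those of others. The researcher sees neither the consideration sets nor the network.

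Our first main result (Proposition 4.1) states that the record of revisions identifies every primitive, at every parameter value that satisfies three assumptions. The current option is considered, choices and consideration have full support, and the transition matrix from old to new consideration sets is nonsingular. Memory may be arbitrarily weak. Every peer may affect both consideration and preferences, and a person may have no peers at all. Without memory, this model is not identified.

The argument uses round trips. A person can leave an option for another one and come back only if she considers both. In the data this signal is blurred, because her consideration set changes along the way. But the probability of a round trip satisfies linear recurrences in the lengths of the two spells, and running them backward removes the blur. In the absence of switching costs, the probability that an option is considered is exactly the probability of a round trip to it, with both spell lengths extrapolated to $-1$.

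Our second main result (Proposition 4.2) uses only snapshots of choices. The researcher now misses revisions, does not know their rates, and faces the aliasing problem of Phillips (1973). With at least two non-default options, almost every parameter value is still identified, for every network and every sampling interval.

We offer three extensions. First, people may overlook their current option if it plays no other role in their decisions, as in the baseline model of KLX. Second, the hidden state may include persistent tastes of any dimension. The joint law of choices and consideration sets remains identified. Third, all consideration and choice rules may follow an arbitrary exogenous stochastic process, which covers the correlated effects of Manski (1993). The law of that process is identified. We also give a root-$N$ consistent estimator.

We close by relating these results to earlier work. The revision process is that of Blume (1993), and random consideration follows Manski (1977) and Manzini and Mariotti (2014). Identification of consideration has mostly relied on menus (Manzini and Mariotti, 2014; Cattaneo et al., 2020) or covariates (Abaluck and Adams-Prassl, 2021; Barseghyan, Molinari, and Thirkettle, 2021). KLX use independent consideration and peers who affect only one channel. They allow deterministic choice rules, which we do not. With panels, Aguiar and Kashaev (2025) identify choice sets that are fixed over time, and Crawford, Griffith, and Iaria (2021) treat stable or growing sets in logit models. We borrow from Aguiar and Kashaev the idea that full support labels latent sets. Banerjee et al. (2013) separate information passing from endorsement in a parametric model with an observed network.

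Our proofs build on the literature on hidden Markov chains. That equivalent minimal representations are similar is classical (Gilbert, 1959; Ito, Amari, and Kobayashi, 1992). Alexandrovich, Holzmann, and Leister (2016) identify hidden Markov models with a nonsingular transition matrix when observations do not feed back into the hidden state. Hu and Shum (2012) and Higgins and Jochmans (2025) allow feedback. The idea of cancelling unknown matrices in a product and diagonalizing the result comes from this line of work. The argument of Hu and Shum inverts the matrices that describe switches and needs distinct eigenvalues. Here switches have deficient rank, since unconsidered options are never chosen, and all nonzero eigenvalues may coincide. We invert only the matrices that describe staying. Finally, Blevins (2017, 2025) studies aliasing when the state is fully observed.

Sections 2 and 3 set up the model and its equilibrium. Section 4 contains the main results, Section 5 the extensions, and Section 6 the estimator. Section 7 concludes. Proofs are in Appendix A.

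## 2. The Model

### 2.1. Social Network, Consideration Sets, and Choices

**People and States** The set of people is $\mathcal A=\{1,\dots,A\}$, with $A\ge1$. The alternatives are $\overline{\mathcal Y}=\{o\}\cup\mathcal Y$, where $\mathcal Y=\{1,\dots,Y\}$, $Y\geq 1$, and $o$ is a default. A consideration set is a subset of $\overline{\mathcal Y}$ that contains $o$. The state of Person $a$ is $x_a=(y_a,C_a)$, where $C_a$ is her latest consideration set and $y_a\in C_a$ is her choice. Let $\mathcal X_0$ be the set of such pairs and $\mathcal X=\mathcal X_0^A$. We write $\mathbf x=(\mathbf y,\mathbf C)\in\mathcal X$. The states with choice configuration $\mathbf y$ form the set $\mathcal X_{\mathbf y}$, whose elements we index by $\mathbf C$.

**Choice Revision** People have independent Poisson clocks with rates $\lambda_a>0$. When her clock rings in state $\mathbf x$, Person $a$ draws a new consideration set $B$ with probability $Q_a(B\mid\mathbf x)$. She then selects $v\in B$ with probability $R_a(v\mid B,\mathbf y)$, and her state becomes $(v,B)$. We set $R_a(v\mid B,\mathbf y)=0$ for $v\notin B$. The choice rule $R_a$ represents random preferences. It may depend on $y_a$, which allows for switching costs. The parameter is $\theta=(\lambda_a,Q_a,R_a)_{a\in\mathcal A}$.

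**Three Networks** Person $b\ne a$ is a *preference peer* of $a$ if $R_a$ varies with $y_b$. She is a *consideration peer* if $Q_a$ varies with $y_b$, and a *word-of-mouth peer* if $Q_a$ varies with $C_b$, other arguments being fixed. These directed networks may overlap in any way. They are functions of $\theta$.

### 2.2. Main Assumptions

We impose the following for every person $a$.

**(A1)** $Q_a(B\mid\mathbf x)=0$ if $y_a\notin B$. Accordingly, $R_a(\cdot\mid B,\mathbf y)$ is defined only for $B\ni y_a$.

**(A2)** If $y_a\in B$, then $Q_a(B\mid\mathbf x)>0$ and $R_a(v\mid B,\mathbf y)>0$ for all $v\in B$.

**(A3)** For each $\mathbf y$ and $\mathbf C_{-a}$, the square matrix $\big[Q_a(B\mid\mathbf y,C,\mathbf C_{-a})\big]_{C,B\ni y_a}$ is nonsingular.

Assumption A1 says that keeping the current option is always among the possibilities a person weighs. Section 5.1 gives an alternative. Assumption A2 holds for logit and probit choice rules. Assumption A3 says that different distributions of the old set lead to different distributions of the new one.

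**Example 1.** Consideration is *independent* if each $v\notin\{o,y_a\}$ enters the new set independently, with some probability $q_a(v\mid\mathbf x)\in(0,1)$. Suppose also that $q_a(v\mid\mathbf x)$ depends on $C_a$ only through whether $v\in C_a$. Then the matrix in A3 is a Kronecker product of $2\times2$ matrices. It is nonsingular if and only if, for each $v\notin\{o,y_a\}$, having considered $v$ changes the probability of considering it again. ∎

### 2.3. Insights of the Model

Take one person and one non-default option. While she holds the default, she considers option 1 with probability $\beta$ if she considered it last time, and with probability $\alpha$ otherwise. If she considers it, she adopts it with probability $r$. Suppose she has just abandoned option 1. The probability that she keeps the default for $m$ revisions and then returns is

$$h_m=\begin{pmatrix}0&1\end{pmatrix}\begin{pmatrix}1-\alpha&\alpha(1-r)\\1-\beta&\beta(1-r)\end{pmatrix}^{m}\begin{pmatrix}\alpha r\\ \beta r\end{pmatrix}.$$

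Without memory, $\alpha=\beta$ and $h_m=(1-\alpha r)^m\alpha r$. Only the product of consideration and preference is revealed.

With memory, the matrix is nonsingular, so $h_m$ obeys a linear recurrence that can be run backward. One step back gives $h_{-1}=r/(1-r)$. This number depends on preferences alone. Then $h_0=\beta r$ gives $\beta$, and $h_1$ gives $\alpha$.

## 3. Equilibrium Behavior

A revision by Person $a$ has transition matrix $T_a$ on $\mathcal X$, with

$$T_a\big(\mathbf x,((v,B),\mathbf x_{-a})\big)=Q_a(B\mid\mathbf x)R_a(v\mid B,\mathbf y)$$

and all other entries zero. The state is a Markov process with transition rate matrix

$$\mathcal M=\sum\nolimits_a\lambda_a(T_a-I).$$

An equilibrium is a distribution $\mu$ on $\mathcal X$ with $\mu\mathcal M=0$.

**Proposition 3.1.** *Under A1 and A2, the state process is irreducible, so there is a unique equilibrium.*

The choices alone need not form a Markov process. Hence their conditional probabilities given the current configuration no longer summarize the data.

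## 4. Empirical Content of the Model

The researcher observes the network in equilibrium for a long time. By ergodicity, she learns the distribution of one of two datasets.

**Dataset 1** The path of choices, with the time and the author of every revision, including revisions that leave the choice unchanged.

**Dataset 2** The choice configuration at times $0,\Delta,2\Delta,\dots$, for a fixed $\Delta>0$.

We say that $\theta$ is *identified* if no other parameter value satisfying A1, in any of its equilibria, generates the same distribution of the data. The competing value may have any networks and may violate A2 and A3.

Let $E_{\mathbf y}$ be the diagonal matrix that projects onto $\mathcal X_{\mathbf y}$. For a matrix $N$ indexed by $\mathcal X$, let $N[\mathbf y,\mathbf y']$ be its block with rows $\mathcal X_{\mathbf y}$ and columns $\mathcal X_{\mathbf y'}$. When Person $a$ is understood, we write $\mathbf y^v=(v,\mathbf y_{-a})$.

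### 4.1. Identification from Dataset 1

**Proposition 4.1 (Dataset 1).** *Under A1–A3, the revision rates, the consideration rules, the choice rules, and the three networks are identified from Dataset 1.*

Dataset 1 reveals $\lambda$. It also reveals the probability of each sequence of configurations given the sequence of people who revise:

$$\mu E_{\mathbf y^{(0)}}T_{a_1}E_{\mathbf y^{(1)}}\cdots T_{a_n}E_{\mathbf y^{(n)}}\mathbf 1.\tag{1}$$

To see how these numbers are used, fix $a$ and $\mathbf y$, and let $u=y_a$. By A1,

$$T_a[\mathbf y,\mathbf y^v]=K_{\mathbf y}D_{\mathbf y}^v.\tag{2}$$

Here $K_{\mathbf y}$ is the square matrix on $\mathcal X_{\mathbf y}$ that updates $C_a$ according to $Q_a$. The $(\mathbf C,\mathbf C')$ entry of $D^v_{\mathbf y}$ is $R_a(v\mid C_a,\mathbf y)\,1(\mathbf C=\mathbf C')$. By A2 and A3, the staying block $T_a[\mathbf y,\mathbf y]=K_{\mathbf y}D^u_{\mathbf y}$ is nonsingular. For $v\neq u$, define the round trip

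$$\Lambda_{a,v,\mathbf y}=T_a[\mathbf y,\mathbf y]^{-1}\,T_a[\mathbf y,\mathbf y^v]\;T_a[\mathbf y^v,\mathbf y^v]^{-1}\,T_a[\mathbf y^v,\mathbf y].\tag{3}$$

The matrices $K$ cancel. Thus $\Lambda_{a,v,\mathbf y}$ is diagonal, with entry

$$\frac{R_a(v\mid C_a,\mathbf y)\,R_a(u\mid C_a,\mathbf y^v)}{R_a(u\mid C_a,\mathbf y)\,R_a(v\mid C_a,\mathbf y^v)}\quad\text{if }v\in C_a,\qquad\text{and }0\text{ otherwise.}\tag{4}$$

If $R_a$ does not depend on $y_a$, this entry is exactly $1(v\in C_a)$. In general, a polynomial in $\Lambda_{a,v,\mathbf y}$ equals that indicator. Since the inverse of a matrix is a polynomial in the matrix, consideration sets are as good as observed.

**Remark.** The choice rule is recovered on the full set $\overline{\mathcal Y}$, so choice probabilities under full consideration are identified. The proof also allows $R_a$ to depend on $\mathbf C_{-a}$. It therefore applies to Markov strategies of forward-looking people who know each other's consideration sets.

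### 4.2. Identification from Dataset 2

Let $\Theta^0$ be the set of parameter values that satisfy A1 and A2, have independent consideration, and have no peers. In $\Theta^0$, the objects $\lambda_a$, $q_a(v\mid x_a)$, and $R_a(v\mid B,y_a)$ are otherwise unrestricted.

A *rich family* is a polynomial map from an open subset of a Euclidean space to parameter values satisfying A1 and A2, such that the closure of its image contains $\Theta^0$. For any three networks, the parameter values with those networks form a rich family. So do its subfamilies with independent consideration or with anonymous peers. "Almost every" refers to Lebesgue measure on the open set.

**Proposition 4.2 (Dataset 2).** *Let $Y\ge2$, and fix any $\Delta>0$ and any rich family. Almost every parameter value in the family is identified from Dataset 2. This includes the revision rates and the three networks.*

The snapshots determine $e^{\Delta\mathcal M}$ only up to a change of basis within each $\mathcal X_{\mathbf y}$, and that matrix has infinitely many logarithms. Limited consideration resolves both ambiguities. By (2), a switch to a non-default option has a block of at most half rank. This property survives changes of basis and almost always rules out the false logarithms. The kernels and ranges of the switching blocks then locate the consideration sets.

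The condition $Y\ge2$ cannot be dropped. If $A=Y=1$, the model has five parameters, and the path of choices consists of independent alternating spells. Spells in option 1 are exponential. Spells in the default have a phase-type law of order two, which has three parameters. Four numbers thus describe the data.

### 4.3. The Role of Memory

Losing memory of a single option is enough to lose identification.

**Proposition 4.3.** *Suppose A1 and A2 hold. Suppose that, for some $a$ and $j\in\mathcal Y$, no consideration rule depends on whether $j\in C_a$, and that $j$ enters the new set of Person $a$ independently of the other options. Then $\theta$ is not identified from either dataset.*

## 5. Extensions of the Model

### 5.1. Overlooking the Current Option

In the baseline model of KLX, the current option may be overlooked and does not enter the person's own rules. The next assumption describes that setting with unrestricted memory.

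**(A1′)** Neither $Q_a$ nor $R_a$ depends on $y_a$, and the new set need not contain $y_a$.

In this subsection, A2 and A3 refer to all consideration sets, whether or not they contain $y_a$.

**Proposition 5.1.** *Under A1′, A2, and A3, the parameter $\theta$ is identified from Dataset 1 among all parameter values that satisfy A1′.*

For a single person, this can also be deduced from Alexandrovich, Holzmann, and Leister (2016). In a network, her choices feed back into her consideration through her friends, so their model does not apply. One of the two restrictions, A1 or A1′, is needed.

**Proposition 5.2.** *Suppose neither A1 nor A1′ is imposed, A2 holds, and some person is nobody's word-of-mouth peer. Then $\theta$ is not identified from either dataset, even if A3 holds.*

### 5.2. Persistent Tastes and Other Hidden States

Persistent choices may reflect tastes rather than memory. To allow for both, replace $\mathbf C$ by a hidden state $z$ in an unknown standard Borel space $\mathcal Z$. It determines the consideration sets $C_a(z)$ through measurable maps, and it may also contain tastes, beliefs, fixed types, and common shocks. Let $\mathcal Z_{\mathbf y}=\{z:y_b\in C_b(z)\text{ for all }b\}$.

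At a revision by Person $a$, a new state $z'\in\mathcal Z_{\mathbf y}$ is drawn from a kernel $Q_a(\cdot\mid\mathbf y,z)$. She then selects $v\in C_a(z')$ with probability $R_a(v\mid z',\mathbf y)$. Between revisions, $z$ may jump within $\mathcal Z_{\mathbf y}$ at bounded rates that depend on $(\mathbf y,z)$. The initial distribution is arbitrary, and the researcher observes many independent networks.

**(A4)** For some $\delta>0$, $R_a(v\mid z,\mathbf y)\ge\delta$ whenever $v\in C_a(z)$. In addition, one of the following holds for all $a$ and $\mathbf y$:

1. $\mathcal Z$ is finite and $Q_a(\cdot\mid\mathbf y,\cdot)$ is a nonsingular matrix on $\mathcal Z_{\mathbf y}$;
2. $Q_a(\{z\}\mid\mathbf y,z)\ge\frac12+\delta$ for all $z\in\mathcal Z_{\mathbf y}$.

**Proposition 5.3.** *Two models that satisfy A4 and generate the same distribution of Dataset 1 generate the same joint distribution of revisions, choices, and consideration sets. Their hidden state spaces may differ.*

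The threshold $\frac12$ is sharp. In the example of Section 2.3 with $\alpha=\beta=\frac12$, the hidden state is retained with probability at least $\frac12$. The same choices arise under full consideration with adoption probability $r/2$.

### 5.3. Correlated Effects

Friends may act alike because they share traits or shocks. Fix $\lambda$ and let the rules $\theta_t=(Q_a^t,R_a^t)_{a\in\mathcal A}$ follow an unobserved right-continuous stochastic process whose values satisfy A1–A3. Conditional on this process and the initial state, people behave as in Section 2, and a revision at time $t$ uses $\theta_t$.

The law of the process and its dependence on the initial state are unrestricted. It need not be Markov or stationary. The networks may change over time and may be correlated with tastes. The researcher observes Dataset 1 on $[0,1]$ for many independent groups.

**Proposition 5.4.** *Within this class, the distribution of the process $(\theta_t)_{0\le t<1}$ is identified.*

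In particular, the data reveal the distribution of each causal peer effect, such as $R^t_a(v\mid B,\mathbf y)-R^t_a(v\mid B,\mathbf y')$. The proof uses bursts of closely spaced revisions. These are rare, so we claim no rate of estimation for this extension.

## 6. Estimation of the Model Parameters

Return to the model of Section 2. Let $p(\theta)$ collect the equilibrium probabilities of all records $(\mathbf y^{(0)},a_1,\mathbf y^{(1)},\dots,a_n,\mathbf y^{(n)})$ with $n=2|\mathcal X|$. From $N$ consecutive revisions, compute the empirical frequencies $\widehat p$ and the empirical revision rates $\widehat\lambda$. Let $\widehat\theta$ minimize

$$\|\widehat\lambda-\lambda\|+\|\widehat p-p(\theta)\|$$

over a compact set of values that satisfy A1 and A2 and include the true one.

**Proposition 6.1.** *Under A1–A3, $\widehat\theta-\theta=O_p(N^{-1/2})$.*

The extrapolation behind Proposition 4.1 is therefore compatible with the parametric rate. We make no claim that this estimator is practical in large networks.

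## 7. Final Remarks

Memory makes consideration sets hidden states, but it also leaves a trace of them in later choices. That trace separates consideration from preferences, and observed influence from word of mouth, without excluded peers. Our results do not cover deterministic preferences, and the result for snapshots holds for almost every parameter value rather than all of them. Estimation at scale will require structure that limits the number of hidden states.

## Appendix A. Proofs

A tilde marks the objects of a competing model. A *word* in a collection of matrices is a finite product of them, the empty product being $I$. The collection *generates* the linear span of its words. When convenient, we identify a block with the full matrix obtained by padding it with zeros.

**Proof of Proposition 3.1.** By A2, a revision can take a person from any individual state to $(o,\overline{\mathcal Y})$, and from there to any individual state. Move people one at a time. ∎

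**Lemma 1.** *Under A1–A3, the matrices $T_a$ and $E_{\mathbf y}$ generate all matrices on $\mathcal X$.*

**Proof.** The generated algebra contains every block $E_{\mathbf y}T_aE_{\mathbf y'}$. By the Cayley–Hamilton theorem, it contains the inverses of the staying blocks. Hence it contains each $\Lambda_{a,v,\mathbf y}$.

Apply to $\Lambda_{a,v,\mathbf y}$ a polynomial that sends $0$ to $0$ and each positive number in (4) to $1$. This gives the projection onto $\{\mathbf x\in\mathcal X_{\mathbf y}:v\in C_a\}$. Products of these projections and their complements give the projection $E_{\mathbf x}$ onto any single state.

If $T_a(\mathbf x,\mathbf x')>0$, then $E_{\mathbf x}T_aE_{\mathbf x'}$ is a nonzero multiple of the $(\mathbf x,\mathbf x')$ matrix unit. By irreducibility, products of these give all matrix units. ∎

The next lemma is the classical similarity argument, included for completeness.

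**Lemma 2.** *Suppose the real matrices $G_i$ generate all matrices on $\mathcal X$, the $\tilde G_i$ are real matrices of the same size, and $\mu,\tilde\mu$ are distributions. If $\mu W(G)\mathbf 1=\tilde\mu W(\tilde G)\mathbf 1$ for every word $W$, then there is a nonsingular real $S$ with $S\mathbf 1=\mathbf 1$ and $G_iS=S\tilde G_i$ for all $i$.*

**Proof.** Choose words such that the rows $\mu U_j(G)$ form a nonsingular matrix $O$ and the columns $V_l(G)\mathbf 1$ form a nonsingular matrix $F$. Define $\tilde O$ and $\tilde F$ with the same words. By hypothesis,

$$OF=\tilde O\tilde F,\qquad OG_iF=\tilde O\tilde G_i\tilde F,\qquad O\mathbf 1=\tilde O\mathbf 1.$$

The first identity shows that $\tilde O$ and $\tilde F$ are nonsingular. Take $S=O^{-1}\tilde O=F\tilde F^{-1}$. ∎

**Proof of Proposition 4.1.** Let $\tilde\theta$ generate the same data. Then $\tilde\lambda=\lambda$. Since $\sum_{\mathbf y}E_{\mathbf y}=I$, the numbers (1) determine $\mu W\mathbf 1$ for every word in the $T_a$ and $E_{\mathbf y}$. Lemmas 1 and 2 give $S$ with $S\mathbf 1=\mathbf 1$, $T_aS=S\tilde T_a$, and $E_{\mathbf y}S=SE_{\mathbf y}$. So $S$ is block diagonal, with nonsingular blocks $S_{\mathbf y}$.

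Each $\tilde T_a[\mathbf y,\mathbf y]=\tilde K_{\mathbf y}\tilde D^u_{\mathbf y}$ is similar to a nonsingular matrix, so both factors are nonsingular. Hence (3) and (4) hold for $\tilde\theta$, and

$$\Lambda_{a,v,\mathbf y}S_{\mathbf y}=S_{\mathbf y}\tilde\Lambda_{a,v,\mathbf y}.\tag{5}$$

The diagonal matrix $\tilde\Lambda_{a,v,\mathbf y}$ vanishes where $v\notin C_a$ and has the same rank as $\Lambda_{a,v,\mathbf y}$. It is therefore nonzero wherever $v\in C_a$.

Take $\mathbf C\ne\mathbf C'$ in $\mathcal X_{\mathbf y}$. For some $a$, an option $v\ne y_a$ belongs to exactly one of $C_a$ and $C'_a$. The $(\mathbf C,\mathbf C')$ entry of (5) reads

$$\big[\Lambda_{a,v,\mathbf y}(\mathbf C)-\tilde\Lambda_{a,v,\mathbf y}(\mathbf C')\big]S_{\mathbf y}(\mathbf C,\mathbf C')=0.$$

Exactly one term in the bracket is nonzero. Thus $S$ is diagonal, and $S\mathbf 1=\mathbf 1$ gives $S=I$.

It follows that $\tilde T_a=T_a$. Summing $Q_a(B\mid\mathbf x)R_a(v\mid B,\mathbf y)$ over $v$ recovers $Q_a$, and dividing by $Q_a$ recovers $R_a$. ∎

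We next prepare the proof of Proposition 4.2. A nonzero polynomial vanishes only on a null set, which gives the following principle.

**(G)** A polynomial in $\theta$ that is nonzero at some point of $\Theta^0$ is nonzero almost everywhere in any rich family. The same holds for a polynomial in the entries of $\mathcal M$ that is nonzero at some limit of transition rate matrices from $\Theta^0$.

Let $\mathcal V$ be the set of complex matrices $N$ on $\mathcal X$ with two properties:

- $N[\mathbf y,\mathbf y']=0$ whenever $\mathbf y$ and $\mathbf y'$ differ for two or more people;
- $\operatorname{rank}N[\mathbf y,\mathbf y^v]\le|\mathcal X_{\mathbf y}|/2$ for all $a$ and all $v\notin\{o,y_a\}$.

This set is defined by polynomial equations and is invariant under block diagonal similarities. By (2), it contains the transition rate matrix of every model satisfying A1.

**Lemma 3.** *Let $Y\ge2$. For almost every value in a rich family, $e^{\Delta\mathcal M}$ has distinct eigenvalues, and $\mathcal M$ is the only real $N\in\mathcal V$ with $e^{\Delta N}=e^{\Delta\mathcal M}$.*

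**Proof.**

**Step 1. (Test matrices)** An *elementary move* in $\mathcal X_0$ either changes the choice within the consideration set, or adds or removes one option other than $o$ and the current choice. Give each person arbitrary nonnegative rates on her elementary moves, and let people move independently. Call the resulting transition rate matrix a *test matrix*.

Every test matrix is a limit of matrices from $\Theta^0$. For positive rates, let $\lambda_a\to\infty$ and set the probability of each switch, addition, or removal equal to its rate divided by $\lambda_a$. Zero rates follow by a further limit.

**Step 2. (A path)** We claim that $\mathcal X_0$ can be listed as $s_1,\dots,s_n$, with consecutive states joined by elementary moves, so that

$$s_1=(u^*,C^*),\qquad s_n=(v^*,B^*),\qquad v^*\notin C^*,\qquad u^*\notin B^*.\tag{6}$$

In this step we omit $o$ when writing sets. For $Y=2$, take

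$$(1,\{1\}),\ (1,\{1,2\}),\ (2,\{1,2\}),\ (o,\{1,2\}),\ (o,\{1\}),\ (o,\emptyset),\ (o,\{2\}),\ (2,\{2\}).$$

For $Y\ge3$, we use the fact that any two vertices of a hypercube at odd distance are joined by a Hamiltonian path (Havel, 1984). Take such a path through the subsets of $\mathcal Y$ from $\{1\}$ to $\{2,3\}$. Number its edges outward from $\emptyset$ in both directions. Label the odd edges with $o$. Label each even edge with an element of its smaller endpoint, which is nonempty.

At each interior set other than $\emptyset$, the two labels differ. We can therefore list all states with that set, beginning with the incoming label as the choice and ending with the outgoing one. The set $\emptyset$ has one state and both its labels are $o$. By parity, the first edge has label $o$, and the last has a label in $\{2,3\}$. Start at $(1,\{1\})$ and end with the other element of $\{2,3\}$ as the choice. This gives (6).

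**Step 3. (Spectral projections)** Let Person $a$ move from $s_j$ to $s_{j+1}$ at rate $r_{a,j}$ for $j<n$, and put $r_{a,n}=0$. Choose the remaining $r_{a,j}$ positive and algebraically independent over $\mathbb Q$. The resulting test matrix $M^0$ has the distinct real eigenvalues $-\sum_ar_{a,j_a}$, indexed by $\mathbf j\in\{1,\dots,n\}^A$. Its spectral projections are $\bigotimes_a\Pi_{a,j_a}$, where $\Pi_{a,j}$ are those of Person $a$. Taking residues in the resolvent of her bidiagonal matrix gives

$$\Pi_{a,j}(s_1,s_n)=\frac{\prod_{l<n}r_{a,l}}{\prod_{l\ne j}(r_{a,l}-r_{a,j})}.$$

Suppose integers $c_j$ satisfy $\sum_jc_j\Pi_{a,j}(s_1,s_n)=0$. By algebraic independence, this is an identity of rational functions. Cancel the common numerator, multiply by $r_{a,l}$, and let $r_{a,l}\to0$. We obtain $c_l=c_n$ for each $l<n$. So $c$ is constant.

Now let $(k_{\mathbf j})$ be a nonconstant integer array and put $H=\sum_{\mathbf j}k_{\mathbf j}\bigotimes_b\Pi_{b,j_b}$. For some $a$ and some $\mathbf j_{-a}$, the array varies with $j_a$. The submatrix of $H$ with rows $x_a=s_1$ and columns $x'_a=s_n$ is

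$$\sum_{\mathbf j_{-a}}\Big[\sum_{j_a}k_{\mathbf j}\Pi_{a,j_a}(s_1,s_n)\Big]\bigotimes_{b\ne a}\Pi_{b,j_b}.$$

Some bracket is nonzero and the tensor products are linearly independent. Hence

$$H(\mathbf x,\mathbf x')\ne0\quad\text{for some }a,\mathbf x,\mathbf x'\text{ with }x_a=s_1,\ x'_a=s_n.\tag{7}$$

**Step 4. (One matrix without aliases)** Fix a nonconstant $k\in\mathbb Z^{|\mathcal X|}$ and write $c=2\pi i/\Delta$. For a matrix $M$ with distinct eigenvalues $z_j$ and spectral projections $\Pi_j$, and for a permutation $\sigma$, let $H_\sigma(M)=\sum_jk_{\sigma(j)}\Pi_j$. We construct a test matrix $M^*$ with distinct eigenvalues such that $M^*+cH_\sigma(M^*)\notin\mathcal V$ for all $\sigma$.

Add $\varepsilon>0$ to the rate of every elementary switch from $u^*$ to $v^*$ in $M^0$, and call the result $M$. For small $\varepsilon$, the eigenvalues stay distinct and (7) holds for each of the finitely many matrices $H_\sigma(M)$. Scaling $M$ by $t>0$ leaves its projections unchanged. Fix $\sigma$, write $H=H_\sigma(M)$, and take $a,\mathbf x,\mathbf x'$ from (7).

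If $\mathbf y_{-a}\neq\mathbf y'_{-a}$, then $tM+cH$ has a nonzero entry in a block that vanishes on $\mathcal V$.

Otherwise, $\mathbf y'=\mathbf y^{v^*}$. The block $M[\mathbf y,\mathbf y']$ then has exactly $h=|\mathcal X_{\mathbf y}|/2$ nonzero entries, one at $(\mathbf C,\mathbf C)$ for each $\mathbf C$ with $u^*,v^*\in C_a$. By (6), row $\mathbf x$ and column $\mathbf x'$ contain none of them. Consider the minor of $tM+cH$ formed by those $h$ rows and columns together with $\mathbf x$ and $\mathbf x'$. It is a polynomial in $t$ whose $t^h$ coefficient is a nonzero multiple of $H(\mathbf x,\mathbf x')$. So the block has rank above $h$ for all large $t$.

Take $M^*=tM$ with $t$ large enough for every $\sigma$.

**Step 5. (Almost every matrix)** Choose a polynomial $g$ that vanishes on $\mathcal V$ and at none of the matrices $M^*+cH_\sigma(M^*)$. A suitable linear combination of the equations defining $\mathcal V$ will do. Put

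$$\Psi_k(M)=\prod\nolimits_\sigma g\big(M+cH_\sigma(M)\big).$$

Since $\Pi_j=\prod_{l\ne j}(M-z_lI)/(z_j-z_l)$, this is a rational function that is symmetric in the eigenvalues. After multiplication by a power of the discriminant, it is a polynomial in the entries of $M$. It is nonzero at $M^*$.

For each integer $m$, the product $\prod_{j\ne l}(z_j-z_l-mc)$ is also a polynomial in those entries, and it is nonzero at $M^0$. By (G), for almost every parameter value all of these countably many polynomials, over $k$ and $m$, are nonzero at $\mathcal M$.

At such a value, $e^{\Delta\mathcal M}$ has distinct eigenvalues. Any $N$ with $e^{\Delta N}=e^{\Delta\mathcal M}$ commutes with this matrix, so $N=\mathcal M+c\sum_jk_j\Pi_j$ for some integers $k_j$. If $N$ is real, taking traces gives $\sum_jk_j=0$. If also $N\neq\mathcal M$, then $k$ is nonconstant, and $\Psi_k(\mathcal M)\neq0$ implies $N\notin\mathcal V$. ∎

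**Proof of Proposition 4.2.**

**Step 1. (Generic properties)** Almost every value in the family satisfies the conclusion of Lemma 3 and the following:

(a) A3 holds.

(b) $\mathcal M$ and the $E_{\mathbf y}$ generate all matrices.

(c) For all $a$, $\mathbf x_{-a}$, and $B\ne\{o\}$, the ratio $Q_a(\{o\}\mid(o,C),\mathbf x_{-a})/Q_a(B\mid(o,C),\mathbf x_{-a})$ is not constant over $C\notin\{\{o\},B\}$.

Property (a) follows from (G) and Example 1. For (c), there are $2^Y-2\ge2$ such sets $C$, and in $\Theta^0$ the probabilities $q_a(\cdot\mid o,C)$ vary freely with $C$. So (G) applies to a suitable $2\times2$ determinant.

For (b), note that $\Theta^0$ is itself rich. It thus contains a point where A3 holds and $\mathcal M$ has distinct eigenvalues. There are no peers at this point, so each $T_a$ commutes with $\mathcal M$ and is a polynomial in $\mathcal M$. By Lemma 1, some $|\mathcal X|^2$ words in $\mathcal M$ and the $E_{\mathbf y}$ are linearly independent. Apply (G) to their determinant.

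Fix $\theta$ with all these properties, and let $\tilde\theta$ generate the same data.

**Step 2. (Similarity)** Since $e^{\Delta\mathcal M}$ has distinct eigenvalues, $\mathcal M$ is a polynomial in it. So $e^{\Delta\mathcal M}$ and the $E_{\mathbf y}$ generate all matrices. Dataset 2 determines $\mu W\mathbf 1$ for each word in them. Lemma 2 gives a real block diagonal $S$ with $S\mathbf 1=\mathbf 1$ and $e^{\Delta\mathcal M}=Se^{\Delta\tilde{\mathcal M}}S^{-1}$. Because $S\tilde{\mathcal M}S^{-1}\in\mathcal V$, Lemma 3 yields

$$\mathcal MS=S\tilde{\mathcal M}.\tag{8}$$

**Step 3. (Kernels and ranges)** Let $\bar o=(o,\{o\})$. We show that

$$S(\mathbf x,\mathbf x')\ne0\ \text{ and }\ x_a\ne\bar o\quad\Longrightarrow\quad x'_a=x_a.\tag{9}$$

Fix $a$ and $\mathbf y$ with $y_a=u$. For $v\ne u$, let $F_v=\mathcal M[\mathbf y,\mathbf y^v]=\lambda_aK_{\mathbf y}D^v_{\mathbf y}$. By (8), $F_vS_{\mathbf y^v}=S_{\mathbf y}\tilde F_v$.

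The kernel of $F_v$ is the space $U$ of vectors on $\mathcal X_{\mathbf y^v}$ that vanish wherever $u\in C_a$. The kernel of $\tilde F_v$ contains $U$ and has the same dimension, so it equals $U$. This has two consequences. First, $\tilde R_a(v\mid C,\mathbf y)>0$ whenever $u,v\in C$. Second, $S_{\mathbf y^v}U=U$, so $S_{\mathbf y^v}(\mathbf C,\mathbf C')=0$ if $u\in C_a\setminus C'_a$.

Next take $w\notin\{u,v\}$, and let $U_w=\{f:F_vf\in\operatorname{range}F_w\}$. Since $K_{\mathbf y}$ is nonsingular, $U_w$ consists of the vectors that vanish wherever $u\in C_a$ and $w\notin C_a$. The corresponding space $\tilde U_w$ contains $U_w$, because $\tilde R_a(w\mid C,\mathbf y)>0$ whenever $u,w\in C$. Also $S_{\mathbf y^v}\tilde U_w=U_w$ by (8). Hence $\tilde U_w=U_w$, and $S_{\mathbf y^v}$ preserves this space. The unit vector at $\mathbf C'$ lies in $U_w$ if $w\in C'_a$. Therefore $S_{\mathbf y^v}(\mathbf C,\mathbf C')=0$ if $u\in C_a$ and $w\in C'_a\setminus C_a$.

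These conclusions hold for all distinct $u,v,w$. Suppose $S_{\mathbf y^v}(\mathbf C,\mathbf C')\ne0$ and $C_a\ne C'_a$. The kernel argument shows that $C_a\subsetneq C'_a$. The range argument then shows that $C_a$ has no element other than $v$. Since $o\in C_a$, we get $x_a=\bar o$. This proves (9).

**Step 4. ($S=I$)** Put $Z=S-I$, whose rows sum to zero. We show that row $\mathbf x^0$ of $Z$ vanishes, by induction on the number of people in state $\bar o$ at $\mathbf x^0$. If there are none, this follows from (9).

Otherwise, take $a$ with $x^0_a=\bar o$. For $C\ne\{o\}$, let $\mathbf x=((o,C),\mathbf x^0_{-a})$. Row $\mathbf x$ of $Z$ vanishes by induction, so (8) gives

$$\tilde{\mathcal M}(\mathbf x,\mathbf x')=\mathcal M(\mathbf x,\mathbf x')+\sum\nolimits_{\mathbf z}\mathcal M(\mathbf x,\mathbf z)Z(\mathbf z,\mathbf x').$$

Suppose $x'_a\ne(o,C)$. Terms with $z_a=(o,C)$ vanish by (9). In every other nonzero term, $\mathbf z_{-a}=\mathbf x^0_{-a}$, and induction leaves only $\mathbf z=\mathbf x^0$. Thus

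$$\tilde{\mathcal M}(\mathbf x,\mathbf x')=\mathcal M(\mathbf x,\mathbf x')+\lambda_aQ_a(\{o\}\mid\mathbf x)Z(\mathbf x^0,\mathbf x').\tag{10}$$

If $\mathbf x'_{-a}\ne\mathbf x^0_{-a}$, choose $C\neq\{o\}$ with $(o,C)\ne x'_a$. Both rates in (10) are zero, since two people would have to move. So $Z(\mathbf x^0,\mathbf x')=0$. The same conclusion holds if $y'_a\ne o$, because $S$ is block diagonal.

Now let $\mathbf x'=((o,B),\mathbf x^0_{-a})$ with $B\ne\{o\}$. Pick $v\in B\setminus\{o\}$ and $C\notin\{\{o\},B\}$. Divide (10) at $\mathbf x'$ by (10) at $((v,B),\mathbf x^0_{-a})$, where the $Z$ term is zero and both sides are positive. This gives

$$\frac{\tilde R_a(o\mid B,\mathbf y)}{\tilde R_a(v\mid B,\mathbf y)}=\frac{R_a(o\mid B,\mathbf y)}{R_a(v\mid B,\mathbf y)}+\frac{Q_a(\{o\}\mid\mathbf x)}{Q_a(B\mid\mathbf x)}\cdot\frac{Z(\mathbf x^0,\mathbf x')}{R_a(v\mid B,\mathbf y)}.$$

Only the ratio of the $Q_a$'s depends on $C$, and by (c) it is not constant. Hence $Z(\mathbf x^0,\mathbf x')=0$. The diagonal entry vanishes because the row sums to zero. So $S=I$ and $\tilde{\mathcal M}=\mathcal M$.

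**Step 5. (Primitives)** The off-diagonal entries of $\mathcal M$ give $\lambda_aQ_a(B\mid\mathbf x)R_a(v\mid B,\mathbf y)$ for all $(v,B)\ne x_a$. For $B\ne C_a$, summing over $v$ gives $\lambda_aQ_a(B\mid\mathbf x)$, and dividing gives $R_a(\cdot\mid B,\mathbf y)$. Since $Y\ge2$, at least two consideration sets contain $y_a$, so all of $R_a$ is recovered.

Take a state with $|C_a|\ge2$. The rate of a switch within $C_a$ now gives $\lambda_aQ_a(C_a\mid\mathbf x)$. Summing over all sets gives $\lambda_a$. Then $Q_a(B\mid\mathbf x)$ is known for every $\mathbf x$ and $B\ne C_a$, and the remaining probability is determined. ∎

**Proof of Proposition 4.3.** When $y_a\ne j$, let $q(\mathbf x)\in(0,1)$ be the probability that $j$ enters the new set. Choose $s\in(\max q,1)$. In these states, replace $q$ by $\tilde q=q/s$. For $B\not\ni j$, replace $R_a(\cdot\mid B\cup\{j\},\mathbf y)$ by

$$sR_a(\cdot\mid B\cup\{j\},\mathbf y)+(1-s)R_a(\cdot\mid B,\mathbf y).$$

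This leaves $qR_a(\cdot\mid B\cup\{j\},\mathbf y)+(1-q)R_a(\cdot\mid B,\mathbf y)$ unchanged. The process $(\mathbf y,\mathbf C_{-a},C_a\setminus\{j\})$ is Markov, with the same transitions at every revision in both models. The data therefore have the same distribution. ∎

**Proof of Proposition 5.1.** Fix $a$ and $\mathbf y_{-a}$. Factorization (2) still holds at $\mathbf y^o$, so $T_a[\mathbf y^o,\mathbf y^o]$ is nonsingular. For each $v\in\overline{\mathcal Y}$, define

$$L_v=T_a[\mathbf y^o,\mathbf y^o]^{-1}T_a[\mathbf y^o,\mathbf y^v],\qquad J_v=T_a[\mathbf y^v,\mathbf y^o]\,T_a[\mathbf y^o,\mathbf y^o]^{-1}.$$

By (2), the $(\mathbf C,\mathbf C')$ entry of $L_v$ is $1(\mathbf C=\mathbf C')R_a(v\mid C_a)/R_a(o\mid C_a)$, where we suppress $\mathbf y_{-a}$. By A1′, row $\mathbf C$ of $T_a[\mathbf y^v,\mathbf y^o]$ equals row $\mathbf C$ of $T_a[\mathbf y^o,\mathbf y^o]$. So the entries of $J_v$ are $1(\mathbf C=\mathbf C')$.

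Hence $J_uL_vJ_vL_u$ is diagonal on $\mathcal X_{\mathbf y^u}$, with entry $R_a(u\mid C_a)R_a(v\mid C_a)/R_a(o\mid C_a)^2$. This is positive exactly when $v\in C_a$. The same formula holds in any competing model that satisfies A1′ and has these staying blocks nonsingular. Use this matrix in place of $\Lambda_{a,v,\mathbf y^u}$ in the proofs of Lemma 1 and Proposition 4.1. ∎

**Proof of Proposition 5.2.** Let $a$ be nobody's word-of-mouth peer, and take $s<1$ close to one. Let $S$ be the stochastic matrix that sends $x_a=(o,C)$ to $(o,\{o\})$ with probability $1-s$ and otherwise changes nothing. It is nonsingular and commutes with every $E_{\mathbf y}$. It also commutes with $T_b$ for $b\ne a$, since $T_b$ depends on $x_a$ only through $y_a$.

Define $\tilde R_a$ by multiplying $R_a(o\mid B,\mathbf y)$ by $s$ and renormalizing. Each row of $T_aS$ has the form $Q'(B\mid\mathbf x)\tilde R_a(v\mid B,\mathbf y)$ for some distribution $Q'$. Left multiplication by $S^{-1}$ takes affine combinations of rows with the same $\mathbf y$ and $\mathbf x_{-a}$. Hence $\tilde T_a=S^{-1}T_aS$ has the form $\tilde Q_a\tilde R_a$. For $s$ near one, $\tilde Q_a$ is positive, and it satisfies A3 if $Q_a$ does.

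The new model has equilibrium $\mu S$ and the same probabilities (1). But $\tilde R_a\ne R_a$. ∎

**Proof of Proposition 5.3.** Regard $T_a$ and $E_{\mathbf y}$ as operators on bounded measurable functions of $(\mathbf y,z)$, with the supremum norm. Let $G$ be the bounded generator of the moves between revisions, and let $\mu$ be the initial distribution.

Given the revision times, the probability of a record is (1) with a factor $e^{sG}$ inserted for each waiting time $s$. This is continuous in the waiting times, so the data determine it for all $s\ge0$. Moreover, $e^{sG}$ commutes with the $E_{\mathbf y}$ and fixes $\mathbf 1$. The data thus determine $\mu W\mathbf 1$ for every word in the $T_a$, $E_{\mathbf y}$, and $e^{sG}$.

Take two models with the same data, and a $\delta$ that works for both. Let $\mathcal B$ be the norm-closed algebra generated by $T_a\oplus\tilde T_a$, $E_{\mathbf y}\oplus\tilde E_{\mathbf y}$, and $e^{sG}\oplus e^{s\tilde G}$. By continuity,

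$$\mu W\mathbf 1=\tilde\mu\tilde W\mathbf 1\quad\text{for all }W\oplus\tilde W\in\mathcal B.\tag{11}$$

As in (2), a staying block equals $KD$, where $D$ multiplies by $d(z)=R_a(y_a\mid z,\mathbf y)\in[\delta,1]$. In the first case of A4, its spectrum is finite and omits zero. In the second case, put $k(z)=Q_a(\{z\}\mid\mathbf y,z)$. Then

$$\|I-DK\|\le\sup\nolimits_z\big[1-d(z)k(z)+d(z)(1-k(z))\big]\le1-2\delta^2.$$

Since $KD$ is similar to $DK$, its spectrum lies in the disc with center $1$ and radius $1-2\delta^2$.

The spectrum of the direct sum of the two staying blocks therefore lies in a compact set that omits zero and has connected complement. By Runge's theorem and the holomorphic functional calculus, its inverse is a norm limit of polynomials in it. Hence $\Lambda_{a,v,\mathbf y}\oplus\tilde\Lambda_{a,v,\mathbf y}\in\mathcal B$, with $\Lambda$ defined by (3).

As in (4), $\Lambda_{a,v,\mathbf y}$ multiplies by a function that is zero if $v\notin C_a(z)$ and lies in $[\delta^2,\delta^{-2}]$ otherwise. So

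$$E_{\mathbf y}-(E_{\mathbf y}-\delta^2\Lambda_{a,v,\mathbf y})^m$$

converges in norm, in both models, to multiplication by $1(v\in C_a(z))$ on $\mathcal Z_{\mathbf y}$. The direct sums of these indicators lie in $\mathcal B$. Given the revision times and their authors, every finite-dimensional probability of choices and consideration sets is obtained by inserting such indicators and their complements into a word. By (11), these probabilities agree. The revision processes also have the same law. ∎

**Proof of Proposition 5.4.** The clocks reveal $\lambda$. For fixed rules $\vartheta$, let $\pi(\vartheta)$ be the sequence of equilibrium probabilities of all finite records of revising people and configurations. The map $\pi$ is continuous. By Proposition 4.1, it is injective on the $\sigma$-compact set of rules satisfying A1–A3. It thus has a Borel inverse on its image.

Fix $0\le t_1<\dots<t_m<1$. Condition on the observable event that each interval $(t_l,t_l+\varepsilon)$ contains exactly $n$ revisions. This does not change the law of $(\theta_t)$, because the clocks are independent of it. The people who revise are independent draws with probabilities proportional to $\lambda$.

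Condition also on the path $(\theta_t)$ and the state at $t_l$. The total variation distance between the law of the $l$-th burst and its law under the constant rules $\theta_{t_l}$ is at most a constant times

$$n\sup\nolimits_{t_l\le t\le t_l+\varepsilon}\|\theta_t-\theta_{t_l}\|.$$

By right continuity, this tends to zero with $\varepsilon$. Under constant rules, the state at revisions is a finite irreducible chain with invariant law $\mu(\theta_{t_l})$. As $n\to\infty$, the empirical frequency of each record in the burst converges to the corresponding coordinate of $\pi(\theta_{t_l})$, from any initial state.

Let $\varepsilon\to0$ and then $n\to\infty$. By dominated convergence, the observable joint law of these frequencies converges to the law of $(\pi(\theta_{t_1}),\dots,\pi(\theta_{t_m}))$. Applying the inverse of $\pi$ recovers every finite-dimensional distribution of $(\theta_t)$. ∎

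**Proof of Proposition 6.1.** In Lemma 2, the words $U_j$ and $V_l$ can be chosen with fewer than $|\mathcal X|$ factors of the form $T_a$. Indeed, the span obtained with at most $m$ such factors grows strictly with $m$ until it is the whole space. The proof of Proposition 4.1 therefore uses only $(\lambda,p)$.

The central limit theorem for finite irreducible chains shows that $(\widehat\lambda,\widehat p)$ is root-$N$ consistent. By compactness and identification, $\widehat\theta$ is consistent. It remains to show that, for $\tilde\theta$ near $\theta$,

$$\|\tilde\theta-\theta\|=O(\eta),\qquad\eta=\|\tilde\lambda-\lambda\|+\|p(\tilde\theta)-p(\theta)\|.$$

Choose each word $V_l$ to begin with some $E_{\mathbf y}$. Then $S=F\tilde F^{-1}$ is block diagonal and close to $I$. The quantities

$$F^{-1}T_aF=(OF)^{-1}OT_aF,\qquad F^{-1}\mathbf 1=(OF)^{-1}O\mathbf 1$$

are locally smooth functions of $(\lambda,p)$. Hence $S^{-1}T_aS=\tilde T_a+O(\eta)$ and $S\mathbf 1=\mathbf 1+O(\eta)$.

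It follows that (5) holds up to $O(\eta)$. The nonzero entries in (4) are locally bounded away from zero, so the off-diagonal entries of $S$ are $O(\eta)$. Thus $S=I+O(\eta)$ and $\tilde T_a=T_a+O(\eta)$. By A2, $Q_a$ and $R_a$ are smooth functions of $T_a$. ∎
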